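\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The PME with zero mass: dipole asymptotics]{The porous medium equation with zero mass:\\ dipole asymptotics in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behavior of solutions to $u_t=\Delta(|u|^{m-1}u)$ in $\R^N$, with $N\ge2$ and $m>1$, whose initial datum has zero mass and no symmetry. For rapidly decaying data with first moment $P\neq0$, and for every $m>1$, we prove that $\norm{u(t)}_\infty$ decays exactly like $t^{-(N+1)/((N+1)(m-1)+2)}$ and that the solution becomes axially symmetric about $P$. For $m$ below a threshold $m_N>1$ we prove that it converges uniformly, in self-similar variables, to the dipole solution with moment $P$. This is the multidimensional counterpart of the one-dimensional theorem of Kamin and V\'azquez. For the remaining values of $m$ we show that this convergence is equivalent to uniqueness in an elliptic problem, which we leave open. For all $m>1$ we also find the self-similar attractor of zero-mass data that behave like $|x|^{-\alpha}$ with $N<\alpha<N+1$. The main tool is a supersolution of the dual equation whose profile does not depend on $m$.
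\end{abstract}

\keywords{Porous medium equation; asymptotic behavior; sign-changing solutions; zero mass; dipole solution; dual equation.}
\maketitle

\section{Introduction}

We consider the Cauchy problem for the \emph{porous medium equation}
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta(u^m) & \text{in }\R^N\times(0,+\infty),\\
u=u_0 & \text{on }\R^N\times\{0\},
\end{cases}
\end{equation}
where $N\ge2$, $m>1$ and $u^m:=|u|^{m-1}u$. Our subject is the behavior as $t\to+\infty$ of solutions with \emph{zero mass}, that is $\int u_0\,dx=0$.

The asymptotic theory of \eqref{pme} is organized by the decay of the datum. If $u_0$ behaves like $|x|^{-\alpha}$ with $0<\alpha<N$, its tail selects a self-similar limit, as shown by Alikakos and Rostamian \cite{AR}. The case $\alpha=N$ is due to Kamin and Ughi \cite{KU}. For non-integrable tails, Muratori, Petitt and Quir\'os \cite{MPQ} have made the convergence global in space, admitting sign-changing data and an inhomogeneous density. For $\alpha>N$ the mass takes over and the limit is a Barenblatt solution, see \cite{FK,Vaz03} and, for signed data, \cite{KV}. When the mass vanishes, these results give neither the rate of decay nor the profile.

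For the heat equation the next term is governed by the first moment
\[
P:=\int_{\R^N}x\,u_0(x)\,dx ,
\]
and it is a derivative of the Gaussian \cite{DZ}. The nonlinear analogue is the \emph{dipole solution}, found in one dimension by Barenblatt and Zel'dovich \cite{BZ}. Kamin and V\'azquez \cite{KV} proved in 1991 that, for $N=1$, it attracts every compactly supported solution with zero mass and $P\ne0$; see \cite{CQW} for a refinement. Their proof passes to the primitive of $u$, which solves a $p$-Laplacian equation, and this step has no analogue for $N\ge2$.

The closest precedent in several dimensions is the work of Hulshof and V\'azquez \cite{HV}. They constructed the dipole solution, which is odd with respect to a hyperplane, in the setting of nonnegative solutions in a half-space. To our knowledge, for general zero-mass data in dimension $N\ge2$, neither convergence to the dipole nor decay at the dipole rate was known for any $m>1$.

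There are two obstructions. First, the scaling that preserves $P$ makes the $L^1$ norm of the datum blow up, so the usual smoothing effect gives no compactness. Second, the rescaled data converge to $-P\cdot\nabla\delta$, which is not a measure, so the uniqueness theory for measures \cite{Pi,GMPS} cannot identify the limit. The hyperplane that should separate the two signs is absent from the data and has to be produced by the flow.

We work with the Newtonian potential of $u$, which solves the \emph{dual porous medium equation}. This equation was studied by Bernis, Hulshof and V\'azquez \cite{BHV} in connection with anomalous self-similar solutions (see also \cite{Hu}). Potentials have also been used for uniqueness in \cite{Pi} and for convergence rates in \cite{KM}. We add three ingredients. A perturbed Gaussian gives a supersolution with the dipole scaling for \emph{every} $m>1$, and this removes the first obstruction. A barrier that is harmonic in space shows that two limits coincide as soon as they agree on a hyperplane. Finally, a barrier with a concave singularity along the nodal hyperplane of the dipole, where the diffusion degenerates, removes the second obstruction when $m$ is not too far from $1$.

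\medskip

Theorem \ref{thm-dip} states the convergence to the dipole for $1<m<m_N$, in every dimension. Theorem \ref{thm-all} gives the sharp decay rate and asymptotic axial symmetry for all $m>1$. Theorem \ref{thm-tail}, also valid for all $m>1$, continues the results of \cite{AR,MPQ} into the range $N<\alpha<N+1$. We do \emph{not} prove convergence to the dipole for general data when $m\ge m_N$, we do not compute $m_N$, and we treat only constant density. Corollary \ref{cor-eq} isolates what remains to be done for large $m$.

\section{Preliminary material and statements of the main results}

\subsection{Notation and known facts}
We write $\omega$ for the area of the unit sphere $\mathbb S^{N-1}$ and $E$ for the fundamental solution of $-\Delta$, so that $\nabla E=-x/(\omega|x|^N)$. Given $\alpha\in(N,N+1]$, we set
\[
p:=\alpha-2,\qquad \beta:=\frac1{\alpha(m-1)+2}.
\]
Then $p\beta+1=m\alpha\beta$, $2m+p(m-1)=1/\beta$ and $\alpha(m-1)\beta=1-2\beta$. The self-similar variable is $\xi=x/t^\beta$, and $D_qF:=\xi\cdot\nabla F+qF$ for $q\in\R$.

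Besides interior elliptic estimates \cite{GT}, we use two known facts.
\begin{enumerate}[(F1)]
\item For $u_0\in L^1\cap L^\infty$, problem \eqref{pme} has a unique weak solution $u\in C([0,\infty);L^1(\R^N))$ that is bounded and satisfies $\nabla u^m\in L^2$; see \cite[Chapter 9]{Vaz}.
\item A local weak solution of any sign with $|u|\le M$ is locally H\"older continuous. On compact subsets, its H\"older exponent and norm depend only on $N,m,M$ and the distance to the parabolic boundary \cite{DF,Li}. The local energy inequality bounds $\nabla u^m$ in $L^2_{\rm loc}$ in terms of $M$ and the sets involved.
\end{enumerate}

\subsection{Assumptions on the initial data}
Our general assumption is that $u_0\in L^1\cap L^\infty$ and $u_0=-\Delta U_0$, where $U_0$ is continuous and
\begin{equation}\label{H}
\lim_{|x|\to\infty}\Big(|x|^pU_0(x)-Y\big(x/|x|\big)\Big)=0
\end{equation}
for some $Y\in C(\mathbb S^{N-1})$. We put $U_Y(x):=|x|^{-p}\,Y(x/|x|)$. The most important case is
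\begin{equation}\label{D}
\int_{\R^N}u_0\,dx=0,\qquad |u_0(x)|\le C(1+|x|)^{-N-1-\eta}\quad\text{for some }\eta\in(0,1).
\end{equation}
Whenever \eqref{D} is assumed, it is understood that $\alpha=N+1$.

\begin{pro}\label{data}
{\rm(i)} If \eqref{D} holds, then $U_0=E*u_0$ satisfies \eqref{H} with $Y=Y_P$, where $Y_P(\theta):=P\cdot\theta/\omega$. More precisely, $U_0-U_{Y_P}=O(|x|^{1-N-\eta})$ at infinity.

{\rm(ii)} Let $N<\alpha<N+1$. If $u_0\in L^\infty$ has zero mass and $|x|^\alpha u_0(x)\to b$ as $|x|\to\infty$, then \eqref{H} holds with $Y\equiv-b/((\alpha-2)(\alpha-N))$.
\end{pro}

\subsection{The dual equation and its self-similar solutions}
The dual equation is
\begin{equation}\label{dual}
U_t=(\Delta U)^m .
\end{equation}

\begin{den}\label{def}
A \emph{dual solution} on $(s,\infty)$ is a solution $U$ of \eqref{dual} in $\R^N\times(s,\infty)$ such that $U,\nabla U,D^2U,U_t$ are continuous, $\nabla(\Delta U)^m\in L^2_{\rm loc}$, and $U\to0$ as $|x|\to\infty$, locally uniformly in $t$. It \emph{starts from} $\Phi$ at time $s$ if it is continuous up to $t=s$, $U(s)=\Phi$, and the decay is uniform on each interval $[s,T]$.

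The class $\cS(Y)$ consists of the dual solutions on $(0,\infty)$ such that
\begin{equation}\label{K}
|U(x,t)|\le K(t^\beta+|x|)^{-p}
\end{equation}
for some $K$, and $U(t)\to U_Y$ as $t\to0$, locally uniformly in $\R^N\setminus\{0\}$.
\end{den}

If $U$ is a dual solution, then $u:=-\Delta U$ is a local weak solution of the porous medium equation, and we keep this notation throughout. Conversely, let $u$ solve \eqref{pme} with $u_0=-\Delta U_0$, where $U_0$ is continuous and vanishes at infinity. Then
\begin{equation}\label{Ufromu}
U(t):=U_0-\int_0^tu^m(s)\,ds
\end{equation}
is a dual solution starting from $U_0$. Indeed, $-\Delta U=u$, so (F2) and Schauder estimates give the regularity. For $s>0$ the function $u(s)$ is integrable and uniformly continuous, hence it vanishes at infinity. The decay of $U$ follows by dominated convergence.

Equation \eqref{dual} is invariant under orthogonal maps, under $U\mapsto-U$, and under the scalings
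\begin{equation}\label{scal}
U_\lambda(x,t):=\lambda^pU(\lambda x,\lambda^{1/\beta}t),\qquad U^{[\mu]}(x,t):=\mu^{2m\beta}U(\mu^{-(m-1)\beta}x,t).
\end{equation}
The first preserves $\cS(Y)$ and the constant $K$. The second maps $\cS(Y)$ onto $\cS(\mu Y)$ and multiplies $\norm{u(t)}_\infty$ by $\mu^{2\beta}$. The self-similar elements of $\cS(Y)$ are exactly the functions $t^{-p\beta}F(x/t^\beta)$, where $F\in C^2(\R^N)$ solves
\begin{equation}\label{prof}
(-\Delta F)^m=\beta D_pF\quad\text{in }\R^N,\qquad \lim_{|\xi|\to\infty}\Big(|\xi|^pF(\xi)-Y\big(\xi/|\xi|\big)\Big)=0 .
\end{equation}
We call such an $F$ a \emph{profile} with tail $Y$.

\begin{thm}[Self-similar solutions]\label{thm-ss}
Let $N\ge2$, $m>1$, $\alpha\in(N,N+1]$, $Y\in C(\mathbb S^{N-1})$ and $A:=\max|Y|$.
\begin{enumerate}[\rm(i)]
\item There are profiles $\underline F\le\overline F$ with tail $Y$ such that every $U\in\cS(Y)$ satisfies $\underline F(\xi)\le t^{p\beta}U(x,t)\le\overline F(\xi)$. If $A=0$, then $\cS(Y)=\{0\}$. Otherwise
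\begin{equation}\label{univ}
|U(x,t)|\le C_0\,A\,\big((A^{m-1}t)^\beta+|x|\big)^{-p},
\end{equation}
where $C_0$ depends only on $N$ and $\alpha$.
\item If $Y$ does not vanish on $\mathbb S^{N-1}$, then $\underline F=\overline F$.
\item Let $\alpha=N+1$ and $Y=Y_P$ with $P\ne0$. There is $L>0$ such that every $U\in\cS(Y_P)$ equals $U_{Y_P}$ for $|x|\ge Lt^\beta$. Every such $U$ is invariant under the orthogonal maps that fix $P$. Exactly one element $\cV_P$ of $\cS(Y_P)$ is odd with respect to the hyperplane $P^\perp$, and it is self-similar.
\end{enumerate}
\end{thm}

The \emph{dipole solution} with moment $P$ is
\[
\cD_P(x,t):=-\Delta\cV_P(x,t)=t^{-(N+1)\beta}d_P(x/t^\beta),
\]
and we set $\cD_0:=0$. The function $d_P$ has compact support. By \eqref{univ}, $\cV_P(t)\to-P\cdot\nabla E$ in $L^1_{\rm loc}$ as $t\to0$, so $\cD_P(t)\to-P\cdot\nabla\delta$ in the sense of distributions.

\subsection{Main results and paper organization}

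\begin{thm}[Convergence to the dipole]\label{thm-dip}
For every $N\ge2$ there is $m_N>1$ with the following property. If $1<m<m_N$ and $u_0$ satisfies \eqref{D}, then the solution of \eqref{pme} satisfies
\begin{equation}\label{conv}
\lim_{t\to+\infty}t^{(N+1)\beta}\norm{u(t)-\cD_P(t)}_{L^\infty(\R^N)}=0,\qquad \beta=\frac1{(N+1)(m-1)+2}.
\end{equation}
For such $m$ the class $\cS(Y_P)$ has exactly one element.

Moreover, for each $\eta\in(0,1)$ there is $m_{N,\eta}>1$ such that, if $1<m<m_{N,\eta}$, $P\neq0$ and \eqref{D} holds with this $\eta$, then for some $\kappa>0$
\begin{equation}\label{rate}
\norm{U(t)-\cV_P(t)}_\infty=O\big(t^{-(N-1+\eta)\beta}\big),\qquad t^{(N+1)\beta}\norm{u(t)-\cD_P(t)}_\infty=O(t^{-\kappa}).
\end{equation}
\end{thm}

The thresholds do not depend on the datum, and no smallness or closeness to the dipole is required.

\begin{thm}[Sharp decay and symmetry]\label{thm-all}
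Let $N\ge2$ and $m>1$, and let $u_0$ satisfy \eqref{D}.
\begin{enumerate}[\rm(a)]
\item There are $c_1,c_2>0$, depending only on $N$ and $m$, such that
\[
c_1|P|^{2\beta}\le\liminf_{t\to+\infty}t^{(N+1)\beta}\norm{u(t)}_\infty\le\limsup_{t\to+\infty}t^{(N+1)\beta}\norm{u(t)}_\infty\le c_2|P|^{2\beta}.
\]
\item If $u_0$ has compact support, then $u(t)$ is supported in a ball of radius $C(1+t)^\beta$. If also $P\ne0$, then $t^\beta\norm{u(t)}_1$ stays between two positive constants for $t\ge1$.
\item If $Q$ is orthogonal and $QP=P$, then $t^{(N+1)\beta}\norm{u(Q\,\cdot,t)-u(\cdot,t)}_\infty\to0$.
\item If $u_0\circ Q=-u_0$ for some orthogonal $Q$, for instance $Q=-I$, then \eqref{conv} holds.
\end{enumerate}
\end{thm}

By (d), any bounded and compactly supported self-similar solution with these exponents that is odd with respect to a hyperplane is one of the $\cD_P$. In particular our dipole is that of \cite{HV}. The proofs below do not use \cite{HV}.

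\begin{thm}[Zero mass and power tails]\label{thm-tail}
Let $N\ge2$, $m>1$ and $\alpha\in(N,N+1]$. Suppose that \eqref{H} holds with a nowhere vanishing $Y$, and let $F$ be the unique profile with tail $Y$. Then
\[
\lim_{t\to+\infty}\norm{t^{\alpha\beta}u(t^\beta\,\cdot,t)+\Delta F}_{L^\infty(\R^N)}=0 .
\]
In particular, this holds with a radial profile $F$ whenever $N<\alpha<N+1$, $u_0$ is bounded, has zero mass, and $|x|^\alpha u_0(x)\to b\ne0$.
\end{thm}

\begin{cor}\label{cor-eq}
Let $N\ge2$, $m>1$ and $P\ne0$. Then \eqref{conv} holds for all data satisfying \eqref{D} with moment $P$ if and only if \eqref{prof}, with $\alpha=N+1$ and $Y=Y_P$, has only one solution. If it has more than one, then \eqref{conv} fails for some compactly supported datum.
\end{cor}

Section \ref{apriori} contains the a priori estimates. In Section \ref{asym} we prove Theorems \ref{thm-dip}--\ref{thm-tail} and Corollary \ref{cor-eq}, taking for granted Theorem \ref{thm-ss} and Lemma \ref{nondeg}. These two results are proved in Section \ref{profiles}, which relies only on Section \ref{apriori}. Proposition \ref{data} is proved in the Appendix.

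\section{A priori estimates}\label{apriori}

\subsection{Comparison and smoothing}
Sub- and supersolutions of \eqref{dual} are always classical.

\begin{lem}\label{comp}
Let $\Omega$ be relatively open in $\R^N\times(s,T]$. Let $W_1$ be a subsolution and $W_2$ a supersolution in $\Omega$, both continuous on $\overline\Omega$. Suppose that $W_1\le W_2$ on $\overline\Omega\setminus\Omega$ and, if $\Omega$ is unbounded, that $\limsup_{|x|\to\infty}(W_1-W_2)\le0$ uniformly in $t$. Then $W_1\le W_2$ in $\Omega$.
\end{lem}

\begin{proof}
Otherwise $W_1-W_2-\varepsilon(t-s)$ has a positive maximum at a point of $\Omega$, for small $\varepsilon>0$. There $\partial_tW_1>\partial_tW_2$ and $\Delta W_1\le\Delta W_2$, which is impossible.
\end{proof}

Constants can be added to solutions. Hence the $L^\infty$ distance between two dual solutions is nonincreasing in time. The next estimate is the homogeneity argument of B\'enilan and Crandall \cite{BC}.

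\begin{lem}\label{smooth}
Every dual solution satisfies, for $t>s$ in its time interval,
\begin{equation}\label{sm}
(t-s)\norm{u(t)}_\infty^m\le\frac2{m-1}\norm{U(s)}_\infty .
\end{equation}
\end{lem}

\begin{proof}
For $k>0$ the function $k^{1/(m-1)}U(x,s+k(t-s))$ is a dual solution. Its distance from $U$ is therefore at most $|k^{1/(m-1)}-1|\norm{U(s)}_\infty$. Differentiating at $k=1$ gives $|U+(m-1)(t-s)U_t|\le\norm{U(s)}_\infty$. Since $|U(t)|\le\norm{U(s)}_\infty$ and $U_t=-u^m$, \eqref{sm} follows.
\end{proof}

Consider a family of dual solutions that is uniformly bounded for $t\ge s$. By \eqref{sm}, (F2) and Schauder estimates, for $t\ge s+\tau$ the functions $u$ are uniformly bounded and H\"older continuous. Also, $U(t)$ is bounded in $C^{2,\nu}(\R^N)$ for some $\nu>0$, and $\nabla u^m$ is bounded in $L^2_{\rm loc}$. The family is thus locally precompact for $t>s$, and any limit that decays at infinity is a dual solution. To pass from $U$ to $u$ we use the interpolation inequality
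\begin{equation}\label{interp}
\norm{\Delta W}_\infty\le C\norm{W}_\infty^{\nu/(2+\nu)}\norm{W}_{C^{2,\nu}(\R^N)}^{2/(2+\nu)} .
\end{equation}

It follows that \emph{every continuous $\Phi$ vanishing at infinity is the starting point of a unique dual solution}. Indeed, approximate $\Phi$ uniformly by functions in $C_c^\infty$. The corresponding solutions \eqref{Ufromu} form a Cauchy sequence in $L^\infty(\R^N\times(0,\infty))$.

\subsection{A supersolution for all exponents}
For $q>0$ we fix a smooth positive radial function $H_q$ that equals $r^{-q}+r^{-q-1}$ for $r=|\xi|\ge1$. Then
\begin{equation}\label{Hq}
D_qH_q=-r^{-q-1},\qquad|\Delta H_q|\le Cr^{-q-2}\qquad\text{for }r\ge1 .
\end{equation}

\begin{pro}\label{gauss}
For every $A>0$ there is a smooth radial function $Z_A$ such that
\begin{equation}\label{Z}
(-\Delta Z_A)^m>\beta D_pZ_A\quad\text{in }\R^N,\qquad\lim_{|\xi|\to\infty}|\xi|^pZ_A(\xi)=A .
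\end{equation}
Moreover $Z_A(\xi)=A^{2m\beta}Z_1(A^{-(m-1)\beta}\xi)$, and $Z_A$ is comparable to $A(A^{(m-1)\beta}+|\xi|)^{-p}$, with constants that depend only on $N$ and $\alpha$.
\end{pro}

\begin{proof}
Let $G:=e^{(N-r^2)/2}$, so that $-\Delta G=(N-r^2)G$ and $D_pG=(p-r^2)G$. Put $r_0^2:=N-\frac34$. Since $p\le N-1$, we have $r_0^2>\max\{p,1\}$. We claim that $Z:=G+\varepsilon H_p$ has the following properties if $\varepsilon=\varepsilon(N,\alpha)\in(0,1)$ is small:
\begin{equation}\label{three}
-\Delta Z>D_pZ\ \text{ in }\R^N,\qquad-\Delta Z\ge-1\ \text{ in }\R^N,\qquad-\Delta Z\ge1\ \text{ on }\{D_pZ\ge0\}.
\end{equation}
The first holds because $\Delta G+D_pG=-(N-p)G<0$, while $\Delta H_p+D_pH_p<0$ outside a ball by \eqref{Hq}. The second holds because $\max\Delta G=2/e<1$. For the third, both $D_pG$ and $D_pH_p$ are negative when $r\ge r_0$, and $-\Delta G\ge\frac34e^{3/8}>1$ when $r\le r_0$.

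Recall that $y^m\ge y$ both for $y\ge1$ and for $-1\le y\le0$. At points where $-\Delta Z$ lies in one of these ranges, $(-\Delta Z)^m\ge-\Delta Z>D_pZ$. At all other points $0<-\Delta Z<1$, so $D_pZ<0<(-\Delta Z)^m$ by \eqref{three}. Hence $(-\Delta Z)^m>D_pZ$ everywhere, for every $m>1$.

Now set
\[
\ell:=\beta^{-\beta}(A/\varepsilon)^{(m-1)\beta},\qquad k:=(A/\varepsilon)\,\ell^{-p},\qquad Z_A(\xi):=kZ(\xi/\ell).
\]
Then $k^{m-1}=\beta\ell^{2m}$ and $\varepsilon k\ell^p=A$, which gives \eqref{Z}. The last assertion holds because $Z$ is comparable to $(1+r)^{-p}$ and $1\le\beta^{-\beta}\varepsilon^{-(m-1)\beta}\le e^{1/e}/\varepsilon$.
\end{proof}

Consequently $\cZ_A(x,t):=t^{-p\beta}Z_A(x/t^\beta)$ is a supersolution of \eqref{dual}, and $-\cZ_A$ is a subsolution. Given $K$, we have $Z_A\ge K(1+|\xi|)^{-p}$ for all large $A$.

\subsection{Local estimates and compactness}

\begin{lem}\label{local}
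Let $U$ be a dual solution on $(s,\infty)$, continuous on $(\R^N\setminus\{0\})\times[s,\infty)$, with $|U|\le K|x|^{-p}$.
\begin{enumerate}[\rm(a)]
\item For $x\ne0$, $0<\varrho\le|x|/2$ and $M:=2^{p+1}K|x|^{-p}$,
\[
|U(x,t)-U(x,s)|\le\operatorname*{osc}_{B_\varrho(x)}U(\cdot,s)+(2NM\varrho^{-2})^m(t-s).
\]
\item Let $\alpha=N+1$ and $s=0$. Let $H$ be harmonic in $\{|x|>R_0\}$, with $|H|\le K|x|^{1-N}$. There is $L=L(N,m,K)$ such that
\[
|U(x,t)-H(x)|\le\sup_{B_{|x|/2}(x)}|U(\cdot,0)-H|\qquad\text{if }|x|>2R_0\text{ and }|x|\ge Lt^\beta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) In $B_\varrho(x)$, compare $\pm(U(y,t)-U(x,s))$ with the solution
\[
\operatorname*{osc}_{B_\varrho(x)}U(\cdot,s)+M\varrho^{-2}|y-x|^2+(2NM\varrho^{-2})^m(t-s).
\]

(b) Let $h$ be the supremum in the statement, and put $\varrho=|x|/2$. In $B_\varrho(x)$ the functions $\pm(U-H)$ solve \eqref{dual} and are bounded by $M:=2^NK|x|^{1-N}$. With $k=2m/(m-1)$ and $c^{1-m}=(m-1)(k(k+N-2))^m$, the function
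\[
h+c\,|y-x|^k(T-t)^{-1/(m-1)}
\]
solves \eqref{dual} for $t<T$. It is at least $M$ on $\partial B_\varrho(x)$ if we take $T=c^{m-1}\varrho^{2m}M^{1-m}=c'|x|^{1/\beta}$, where $c'=c'(N,m,K)$. Comparison gives $|U(x,t)-H(x)|\le h$ for $t<T$.
\end{proof}

Apply (a) at $|x|=1$ to the rescalings $U_\lambda$ of some $U\in\cS(Y)$. This gives
\begin{equation}\label{mod}
\big||x|^pU(x,t)-Y(x/|x|)\big|\le\varpi\big(t|x|^{-1/\beta}\big),\qquad\varpi(0^+)=0 .
\end{equation}
The nondecreasing function $\varpi$ depends only on $N,\alpha,m,Y$ and the constant in \eqref{K}. It can be taken independent of $m\in(1,2]$.

\begin{pro}\label{compact}
{\rm(a)} Let $0\le t_n\to0$. Let $U_n$ be dual solutions on $(t_n,\infty)$, continuous up to $t_n$ away from the origin, that satisfy \eqref{K} with the same $K$. Suppose that $U_n(t_n)\to U_Y$ locally uniformly in $\R^N\setminus\{0\}$. Then there are $U^*\in\cS(Y)$ and a subsequence along which $U_n(t)\to U^*(t)$ and $u_n(t)\to u^*(t)$ uniformly in $\R^N$, for each $t>0$.

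{\rm(b)} Let $U$ start at time $0$ from a continuous $U_0$ satisfying \eqref{H}. Then $|U|\le K((1+t)^\beta+|x|)^{-p}$ for some $K$. Part {\rm(a)} applies to $U_{\lambda_n}$ for every sequence $\lambda_n\to\infty$.
\end{pro}

\begin{proof}
(a) By the discussion after Lemma \ref{smooth}, a subsequence converges locally uniformly to a dual solution $U^*$ satisfying \eqref{K}. For fixed $t$ the convergence is uniform by \eqref{K}, and \eqref{interp} gives that of $u_n(t)$. Letting $n\to\infty$ in Lemma \ref{local}(a) shows that $U^*(t)\to U_Y$ locally uniformly away from the origin.

(b) For large $A$ we have $|U_0|\le Z_A$, so $|U(x,t)|\le\cZ_A(x,t+1)$ by comparison. Thus all the $U_\lambda$ satisfy \eqref{K} with one constant. Finally, $U_\lambda(0)\to U_Y$ by \eqref{H}.
\end{proof}

\section{Asymptotic convergence}\label{asym}

\subsection{Results for every exponent}
We have $t^{\alpha\beta}u(t^\beta\xi,t)=-\Delta U_\lambda(\xi,1)$ with $\lambda=t^\beta$. Proposition \ref{compact} therefore yields the following principle under \eqref{H}:
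\begin{equation}\label{principle}
\begin{gathered}
\text{every sequence }t_n\to\infty\text{ has a subsequence along which}\\
t_n^{\alpha\beta}u(t_n^\beta\,\cdot,t_n)\to u^*(1)\text{ uniformly in }\R^N,\text{ for some }U^*\in\cS(Y).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-tail}]
By Theorem \ref{thm-ss}(i)--(ii), the only element of $\cS(Y)$ is $t^{-p\beta}F(x/t^\beta)$, so \eqref{principle} gives the convergence. The last assertion follows from Proposition \ref{data}(ii). When $Y$ is constant, $F$ is radial by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
By Proposition \ref{data}(i), \eqref{principle} holds with $Y=Y_P$. If $P=0$, then $\cS(Y_P)=\{0\}$, which proves (a), (c) and (d) in that case. In the proofs of these three parts we assume $P\ne0$.

(a) By \eqref{univ} and Proposition \ref{compact}(a), the set $\{u^*(1):U^*\in\cS(Y_P)\}$ is compact in $L^\infty$. It does not contain $0$. Otherwise $U^*(1)$ would be harmonic and vanish at infinity, hence be zero, against \eqref{mod}. So $\norm{u^*(1)}_\infty$ lies between two positive constants. By rotation and the second scaling in \eqref{scal}, these have the form $c_i|P|^{2\beta}$. Now use \eqref{principle}.

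(b) Let $u_0$ be supported in $B_{R_0}$. Lemma \ref{local}(b) with $H=U_0$ shows that $U=U_0$, and hence $u=0$, for $|x|>\max\{2R_0,Lt^\beta\}$. Together with (a) this gives $\norm{u(t)}_1\le Ct^{-\beta}$. The first moment is conserved, as one sees by testing the equation with $x_i$. Hence $|P|\le C(1+t)^\beta\norm{u(t)}_1$.

(c) This follows from \eqref{principle} and Theorem \ref{thm-ss}(iii).

(d) The assumption gives $QP=-P$. By uniqueness $U\circ Q=-U$, and every limit $U^*$ of the $U_\lambda$ inherits this property. Let $\sigma$ be the reflection across $P^\perp$. Then $\sigma Q$ fixes $P$, so $U^*\circ\sigma Q=U^*$. Therefore $U^*\circ\sigma=U^*\circ Q^{-1}=-U^*$, and $U^*=\cV_P$ by Theorem \ref{thm-ss}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-eq}]
If the profile is unique, then $\cS(Y_P)=\{\cV_P\}$ by Theorem \ref{thm-ss}(i), and \eqref{principle} gives \eqref{conv}. Suppose instead that $F\neq\cV_P(1)$ is another profile, and put $u_0:=-\Delta F$. Since $F=U_{Y_P}$ outside a ball, $u_0$ has compact support, and Green's formula shows that it has zero mass and moment $P$. By uniqueness, $U(x,t)=(1+t)^{-p\beta}F(x/(1+t)^\beta)$. The rescaled solution thus tends to $-\Delta F$. This differs from $d_P$, since otherwise $F-\cV_P(1)$ would be harmonic and vanish at infinity.
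\end{proof}

\subsection{Convergence to the dipole}
The only quantitative information we need about the dipole is the following lower bound.

\begin{lem}\label{nondeg}
Let $P=\omega e_1$. For every $L>0$ there are $c_L>0$ and $m_L>1$, depending only on $N$ and $L$, such that $|d_P(\xi)|^m\ge c_L|\xi_1|$ in $B_L$ whenever $1<m<m_L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-dip}]
The case $P=0$ is contained in Theorems \ref{thm-ss}(i) and \ref{thm-all}(a). By rotation and \eqref{scal} we may assume $P=\omega e_1$, so that $U_{Y_P}=x_1|x|^{-N}$ and $A=1$. We write $\cV=\cV_P$ and $v=\cD_P$. We fix $\eta\in(0,1)$ and put $q:=N-1+\eta<N$.

By \eqref{univ} and \eqref{sm} with $s=t/2$, every $U^*\in\cS(Y_P)$ satisfies
\begin{equation}\label{Km}
\norm{u^*(t)}_\infty\le K_m\,t^{-(N+1)\beta},\qquad K_m:=\Big(\frac{2^{N+1}C_0}{m-1}\Big)^{1/m}.
\end{equation}
Although $K_m$ diverges as $m\to1$, we have $K_m^{m-1}\to1$. We call a dual solution $U$ \emph{admissible} if, for some $t_0>0$ and $C>0$,
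\begin{equation}\label{adm}
\norm{u(t)}_\infty\le2K_m\,t^{-(N+1)\beta}\ \text{ for }t\ge t_0,\qquad|U(x,t_0)-\cV(x,t_0)|\le C(1+|x|)^{-q}.
\end{equation}
For such $U$ and $t\ge t_0$, the difference $W:=U-\cV$ solves
\begin{equation}\label{lin}
W_t=t^{2\beta-1}a\,\Delta W,\qquad a:=t^{1-2\beta}\,\frac{u^m-v^m}{u-v},
\end{equation}
where the quotient is read as $m|v|^{m-1}$ when $u=v$.

\medskip
\noindent\textbf{Claim 1:} \emph{Let $L>0$ and $\delta,\epsilon\in(0,1)$. If $m-1$ is small, depending only on $N,L,\delta,\epsilon$, then for every admissible $U$ and all $t\ge t_0$:}
\begin{equation}\label{abounds}
0\le a\le2\ \text{ in }\R^N,\qquad|a-1|\le\epsilon\ \text{ in }B_L\cap\{|\xi_1|\ge\delta\},\qquad a\ge\tfrac12|\xi_1|^{1/2}\ \text{ in }B_L\cap\{|\xi_1|\le\delta\}.
\end{equation}
For real numbers $u$ and $v$,
\[
2^{1-m}|v|^{m-1}\le\frac{u^m-v^m}{u-v}\le m\max\{|u|,|v|\}^{m-1}.
\]
Indeed, for equal signs the quotient is at least $\max\{|u|,|v|\}^{m-1}$. For opposite signs it is at least $((|u|+|v|)/2)^{m-1}$, by convexity. Hence \eqref{Km}, \eqref{adm} and Lemma \ref{nondeg} give
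\[
0\le a\le m(2K_m)^{m-1}\ \text{ in }\R^N,\qquad a\ge2^{1-m}(c_L|\xi_1|)^{(m-1)/m}\ \text{ in }B_L .
\]
The claim follows on letting $m\to1$.

\medskip
\noindent\textbf{Claim 2:} \emph{There are $L>0$, $m_{N,\eta}>1$, a smooth function $\Psi_0$ and a $C^1$ function $\Psi$, all depending only on $N$ and $\eta$, with the following properties. The function $\Psi$ is $C^2$ on $\{\xi_1\ne0\}$ and comparable to $(1+|\xi|)^{-q}$. We have $\Psi\le\Psi_0$, with equality on $\{\xi_1=0\}$. Near $B_L\cap\{\xi_1=0\}$, $\Psi=\Psi_0-c|\xi_1|^{3/2}$ with $c>0$. Finally, if $1<m<m_{N,\eta}$ and $U$ is admissible, then}
\begin{equation}\label{strict}
a\Delta\Psi+\beta D_q\Psi<0\ \text{ for }\xi_1\ne0,\qquad a\Delta\Psi_0+\beta D_q\Psi_0<0\ \text{ for }|\xi|\ge L .
\end{equation}
We may assume $\beta\in[\frac14,\frac12]$. Let $\Psi_0:=e^{-r^2/4}+\varepsilon H_q$. Since
\[
\big(\Delta+\tfrac12D_q\big)e^{-r^2/4}=-\tfrac12(N-q)e^{-r^2/4},
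\]
by \eqref{Hq} we can fix $\varepsilon>0$ so that $\Delta\Psi_0+\frac12D_q\Psi_0<0$ in $\R^N$. For large $r$ we have $D_q\Psi_0\le-\varepsilon r^{-q-1}$ and $|\Delta\Psi_0|\le Cr^{-q-2}$. So we can fix $L$ such that
\[
a\Delta\Psi_0+\beta D_q\Psi_0\le-\tfrac\varepsilon8\,r^{-q-1}\qquad\text{for all }r\ge L,\ a\in[0,2],\ \beta\in[\tfrac14,\tfrac12].
\]
This is the second inequality in \eqref{strict}. Choose $\mu>0$ such that $\Delta\Psi_0+\frac12D_q\Psi_0\le-\mu$ in $B_L$ and $\frac\varepsilon8(2L)^{-q-1}\ge\mu$. Put
\[
M:=\sup_{\R^N}\big(2|\Delta\Psi_0|+|D_q\Psi_0|\big),\qquad k:=2(M+\mu).
\]

We now correct $\Psi_0$ near the hyperplane where $a$ may vanish. Let $\chi$ be an even continuous function with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $\delta\in(0,1)$ define $\psi\in C^1(\R)$ by
\[
\psi(0)=\psi'(0)=0,\qquad\psi''(s)=-k|s|^{-1/2}\chi(s/\delta).
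\]
Then $\psi\le0$, $|\psi'|\le2k\sqrt{2\delta}$, and $\psi(s)=-\frac43k|s|^{3/2}$ for $|s|\le\delta$. Take $\zeta\in C_c^\infty(B_{2L})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_L$, and set
\[
\Psi(\xi):=\Psi_0(\xi)+\zeta(\xi)\psi(\xi_1).
\]
For $\xi_1\ne0$ and $a\in[0,2]$,
\[
a\Delta\Psi+\beta D_q\Psi=a\Delta\Psi_0+\beta D_q\Psi_0+a\zeta\psi''+\mathcal R,
\]
where $\mathcal R$ vanishes outside $B_{2L}$ and $|\mathcal R|\le C\sqrt\delta$. Fix $\delta$ so that $|\mathcal R|\le\mu/4$ and $\Psi\ge\Psi_0/2$. Recall that $a\zeta\psi''\le0$. We distinguish three regions.
\begin{itemize}
\item For $|\xi|\ge L$, the right-hand side is negative by the choice of $L$ and $\mu$.
\item In $B_L\cap\{0<|\xi_1|\le\delta\}$, \eqref{abounds} gives $a\psi''\le-k/2$. The right-hand side is at most $M-k/2+\mu/4<0$.
\item In $B_L\cap\{|\xi_1|\ge\delta\}$, the right-hand side is at most $-\mu+M(|a-1|+|\beta-\frac12|)+\mu/4$. This is negative if $|a-1|$ and $|\beta-\frac12|$ are both at most $\mu/(4M)$.
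\end{itemize}
The numbers $L,\delta,\mu,M$ depend only on $N$ and $\eta$. Claim 1 therefore provides $m_{N,\eta}$.

\medskip
\noindent\textbf{Claim 3:} \emph{If $1<m<m_{N,\eta}$ and $U$ is admissible, then $\norm{U(t)-\cV(t)}_\infty\le Ct^{-q\beta}$ for $t\ge t_0$.}

Let $\cP:=\Lambda t^{-q\beta}\Psi(x/t^\beta)$ and $\cP_0:=\Lambda t^{-q\beta}\Psi_0(x/t^\beta)$. By \eqref{adm} we can choose $\Lambda>0$ so that $|W(t_0)|\le\cP(t_0)$. By \eqref{strict}, $\cP$ is a strict supersolution of \eqref{lin} where $x_1\ne0$, and $\cP_0$ is one where $|\xi|\ge L$.

Suppose that $W>\cP$ somewhere in $\R^N\times(t_0,T]$. Since $W$ vanishes at infinity, $W-\cP$ attains a positive maximum over $\R^N\times[t_0,T]$ at a point $(\bar x,\bar t)$ with $\bar t>t_0$. There are three cases.
\begin{itemize}
\item If $\bar x_1\ne0$, then $W_t\ge\cP_t$ and $\Delta W\le\Delta\cP$ at this point. This contradicts \eqref{lin} and \eqref{strict}.
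\item If $\bar x_1=0$ and $|\bar x|\ge L\bar t^\beta$, then the point is also a maximum of $W-\cP_0$, because $\cP\le\cP_0$ with equality there. We reach the same contradiction.
\item If $\bar x_1=0$ and $|\bar x|<L\bar t^\beta$, then near $\bar x$ the function $W(\bar t)-\cP(\bar t)$ is a $C^2$ function plus a positive multiple of $|x_1|^{3/2}$. It cannot have a maximum at $\bar x$.
\end{itemize}
Hence $W\le\cP$. The same argument applies to $-W$.

\medskip
\noindent\textbf{End of proof.}
Let $m<m_{N,\eta}$ and let $u_0$ satisfy \eqref{D} with this $\eta$. The first condition in \eqref{adm} holds for large $t_0$, by \eqref{principle} and \eqref{Km}. Proposition \ref{data}(i) and Lemma \ref{local}(b) with $H=U_{Y_P}$ give $U(x,t_0)-U_{Y_P}(x)=O(|x|^{-q})$. Since $\cV(t_0)=U_{Y_P}$ outside a ball, $U$ is admissible. Claim 3 is then the first estimate in \eqref{rate}. It can be rewritten as $\norm{U_\lambda(1)-\cV(1)}_\infty\le C\lambda^{-\eta}$. The functions $U_\lambda(1)$ are bounded in $C^{2,\nu}$, so \eqref{interp} gives the second estimate with $\kappa=\eta\beta\nu/(2+\nu)$.

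Finally, set $m_N:=m_{N,1/2}$ and let $m<m_N$. If $F$ is any profile with tail $Y_P$, then $t^{-p\beta}F(x/t^\beta)$ is admissible, by \eqref{Km} and Theorem \ref{thm-ss}(iii). Claim 3 gives $\norm{F-\cV(1)}_\infty\le Ct^{-\beta/2}$ for all large $t$, so $F=\cV(1)$. Thus $\underline F=\overline F$ and $\cS(Y_P)=\{\cV\}$. Now \eqref{principle} yields \eqref{conv} for every datum satisfying \eqref{D}.
\end{proof}

\section{Detailed analysis of the profiles}\label{profiles}

\subsection{Extremal profiles}

\begin{proof}[Proof of Theorem \ref{thm-ss}{\rm(i)}]
Take a continuous function equal to $U_Y$ for $|x|\ge1$, and the dual solution starting from it. Proposition \ref{compact}(b) shows that $\cS(Y)\neq\emptyset$. For $B>0$ let
\[
\cS_B:=\{U\in\cS(Y):|U|\le\cZ_B\}.
\]
Every element of $\cS(Y)$ belongs to $\cS_B$ for all large $B$. Fix $B>A$ with $\cS_B\ne\emptyset$, and let $\Phi$ be the pointwise supremum of $\cS_B$. This family is locally equicontinuous and invariant under $U\mapsto U_\lambda$. Hence $\Phi$ is continuous and self-similar. It also satisfies $|\Phi|\le\cZ_B$ and \eqref{mod}.

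Let $U^\tau$ be the dual solution that starts from $\Phi(\tau)$ at time $\tau$. By comparison, $\Phi\le U^\tau$ and $|U^\tau|\le\cZ_B$ for $t\ge\tau$. By Proposition \ref{compact}(a), along some sequence $\tau\to0$ the functions $U^\tau$ converge to an element of $\cS_B$. This element lies above $\Phi$, so it equals $\Phi$. Thus $\overline F:=\Phi(1)$ is a profile with tail $Y$.

We now use a sweeping argument to show that
\begin{equation}\label{onesided}
\overline F\le Z_s\qquad\text{whenever }\max\{\max Y,0\}<s\le B .
\end{equation}
Let $b$ be the least number in $[s,B]$ with $\overline F\le Z_b$, and suppose that $b>s$. If the two functions touch at some point, then there $D_p\overline F=D_pZ_b$ and $-\Delta\overline F\ge-\Delta Z_b$. This contradicts \eqref{prof} and \eqref{Z}. So $\overline F<Z_b$ everywhere, and $\sup\overline F/Z_b<1$ because $\max Y<b$. But $Z_{b'}/Z_b\to1$ uniformly as $b'\to b$, so $b$ is not minimal. This proves \eqref{onesided}.

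Replacing $Y$ by $-Y$ gives the least element of $\cS_B$ and its profile $\underline F$. It satisfies $\underline F\ge-Z_s$ whenever $\max\{\max(-Y),0\}<s\le B$. Letting $s\downarrow A$, we see that every $U\in\cS(Y)$ satisfies $|U|\le\cZ_A$, where $\cZ_0:=0$. Therefore $\cS_B=\cS(Y)$, and \eqref{univ} follows from Proposition \ref{gauss}.
\end{proof}

\subsection{Tails of one sign}

\begin{lem}\label{strong}
If $F_1\ge F_2$ are profiles whose tails satisfy $Y_1>Y_2$ on $\mathbb S^{N-1}$, then $F_1>F_2$ in $\R^N$.
\end{lem}

\begin{proof}
Let $W:=F_1-F_2$, and take $R$ so large that $W>0$ on $\partial B_R$. For $\varepsilon>0$ the function $W+\varepsilon E$ attains its minimum over $0<|\xi|\le R$. At an interior minimum we would have $\Delta W\ge0$, hence $D_pW\le0$ by \eqref{prof}. We would also have $\xi\cdot\nabla W=-\varepsilon\,\xi\cdot\nabla E>0$, and these are incompatible with $W\ge0$. So the minimum lies on $\partial B_R$. Letting $\varepsilon\to0$ gives $W\ge\min_{\partial B_R}W>0$ in $B_R$.
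\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}{\rm(ii)}]
The sphere is connected, so we may assume $Y>0$. The bound $\underline F\ge-Z_s$ then holds for all small $s>0$, whence $\underline F\ge0$. Lemma \ref{strong} with $F_2=0$ gives $\underline F>0$, so $\underline F$ is comparable to $(1+|\xi|)^{-p}$.

The function $F_\mu(\xi):=\mu^{2m\beta}\underline F(\mu^{-(m-1)\beta}\xi)$ is a profile with tail $\mu Y$, and $F_\mu\ge\overline F$ for large $\mu$. Let $\mu_*$ be the least $\mu\ge1$ with this property. If $\mu_*>1$, Lemma \ref{strong} and the strict ordering of the tails give $\sup\overline F/F_{\mu_*}<1$. Since $F_\mu/F_{\mu_*}\to1$ uniformly as $\mu\to\mu_*$, this contradicts minimality. Hence $\underline F\ge\overline F$.
\end{proof}

\subsection{Dipole tails}
From now on $\alpha=N+1$ and $P\ne0$. By \eqref{univ} and Lemma \ref{local}(b) with $H=U_{Y_P}$, there is $L$ such that every $U\in\cS(Y_P)$ equals $U_{Y_P}$ for $|x|\ge Lt^\beta$.

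\begin{lem}\label{half}
Two elements of $\cS(Y_P)$ that agree at all times on a hyperplane through the origin are identical.
\end{lem}

\begin{proof}
Let $U,U'$ be the two elements, let $e$ be a unit normal to the hyperplane, and put $W:=U-U'$. By symmetry it suffices to show that $W\le0$ in $\{x\cdot e>0\}$.

By \eqref{univ} and \eqref{sm}, $|W|\le Ct^{-(N-1)\beta}$ and $|\Delta W|\le Ct^{-(N+1)\beta}$. The interior gradient estimate on balls of radius $t^\beta$ gives $|\nabla W|\le C_1t^{-N\beta}$. With $h:=(x\cdot e)|x|^{-N}$, it follows that
\begin{equation}\label{lip}
W\le C_1(x\cdot e)\,t^{-N\beta}=C_1|\xi|^Nh\qquad\text{in }\{x\cdot e\ge0\}.
\end{equation}
Fix $\delta\in(0,L)$ and $\tau>0$, and put $\gamma:=N\delta^N/(2L^N)$. In the region
\[
\Omega:=\{x\cdot e>0,\ \delta<|\xi|<L,\ t>\tau\}
\]
consider the function
\[
B:=(\tau/t)^{\gamma\beta}\big(2L^N-|\xi|^N\big)h .
\]
It is harmonic in $x$, because $|\xi|^Nh$ is linear in $x$. It is nondecreasing in $t$, because
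\[
tB_t=\beta(\tau/t)^{\gamma\beta}\big[N|\xi|^N-\gamma(2L^N-|\xi|^N)\big]h\ge0\qquad\text{in }\Omega .
\]
Hence $U'+C_1\delta^Nh+C_1B$ is a supersolution of \eqref{dual} in $\Omega$. It lies above $U$ on $\{t=\tau\}$ and on $\{|\xi|=\delta\}$, by \eqref{lip}. It also lies above $U$ on $\{|\xi|=L\}$ and on the hyperplane, where $W=0$. Lemma \ref{comp} gives $W\le C_1\delta^Nh+C_1B$ in $\Omega$. Let first $\tau\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}{\rm(iii)}]
Let $U\in\cS(Y_P)$, and let $\sigma$ be a reflection that fixes $P$. Then $U\circ\sigma$ belongs to $\cS(Y_P)$ and agrees with $U$ on the hyperplane of $\sigma$. By Lemma \ref{half}, $U\circ\sigma=U$. Such reflections generate all orthogonal maps that fix $P$.

To obtain an element that is odd with respect to $P^\perp$, apply Proposition \ref{compact}(b) to an odd continuous function equal to $U_{Y_P}$ for $|x|\ge1$. Any two odd elements vanish on $P^\perp$, so they coincide by Lemma \ref{half}. In particular the odd element is invariant under $U\mapsto U_\lambda$, that is, self-similar.
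\end{proof}

\subsection{The dipole for $m$ close to $1$}

\begin{proof}[Proof of Lemma \ref{nondeg}]
For $m\in(1,2]$ write $V_m:=\cV_P(1)$ and
\[
z_m:=d_P^m=(-\Delta V_m)^m=\beta D_{N-1}V_m .
\]
By \eqref{univ}, $|V_m|\le C_0(1+|\xi|)^{1-N}$. On each ball $B_R$ we have
\[
|\Delta V_m|\le1+|z_m|\le C_R(1+|\nabla V_m|).
\]
So $V_m$ solves an equation $\Delta V_m=b\cdot\nabla V_m+c$ whose coefficients are locally bounded, uniformly in $m$. Interior $W^{2,k}$ estimates with $k$ large \cite[Theorem 9.11]{GT} bound $V_m$ in $C^{1,1/2}_{\rm loc}$. Then $z_m$ is bounded in $C^{0,1/2}_{\rm loc}$, and $-\Delta V_m=z_m^{1/m}$ is bounded in $C^{0,1/4}_{\rm loc}$. By Schauder estimates, $V_m$ is bounded in $C^{2,1/4}_{\rm loc}$.

Let $V_1$ be a $C^2_{\rm loc}$ limit along a sequence $m\to1$. It solves $-\Delta V_1=\frac12D_{N-1}V_1$ and obeys the same bound as $V_m$. Since \eqref{mod} is uniform in $m$, we also have $|\xi|^{N-1}V_1-\xi_1/|\xi|\to0$ at infinity.

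The function $w(x,t):=t^{-(N-1)/2}V_1(x/\sqrt t)$ therefore solves the heat equation and is bounded for $t\ge\tau>0$. It is dominated by $C_0|x|^{1-N}$ and tends to $x_1|x|^{-N}$ as $t\to0$, for $x\neq0$. Letting $\tau\to0$ in $V_1=e^{(1-\tau)\Delta}w(\tau)$ gives $V_1=e^\Delta(x_1|x|^{-N})$. Since $-\Delta(x_1|x|^{-N})=-\omega\,\partial_1\delta$, we obtain
\[
z_1:=\tfrac12D_{N-1}V_1=-\Delta V_1=\tfrac\omega2(4\pi)^{-N/2}\,\xi_1e^{-|\xi|^2/4}.
\]
The limit does not depend on the sequence, so $z_m\to z_1$ in $C^1_{\rm loc}$ as $m\to1$. Each $z_m$ vanishes on $\{\xi_1=0\}$. Hence, writing $\xi=(\xi_1,\xi')$,
\[
\frac{z_m(\xi)}{\xi_1}=\int_0^1\partial_1z_m(s\xi_1,\xi')\,ds\ \longrightarrow\ \tfrac\omega2(4\pi)^{-N/2}e^{-|\xi|^2/4}
\]
uniformly in $B_L$. The limit is bounded below there by a positive constant.
\end{proof}

\appendix
\section{Proof of an auxiliary result}

\begin{proof}[Proof of Proposition \ref{data}]
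For $|e|=1$ put
\[
K_1(e,z):=E(e-z)-E(e),\qquad K_2(e,z):=K_1(e,z)+\nabla E(e)\cdot z .
\]
Both kernels are locally integrable in $z$. Near $z=0$ they are $O(|z|)$ and $O(|z|^2)$, respectively. At infinity they are $O(\log|z|)$ and $O(|z|)$, respectively. For $R>0$ we have $E(Re-Rz)-E(Re)=R^{2-N}K_1(e,z)$, also when $N=2$.

(i) The function $U_0=E*u_0$ is continuous. Since $u_0$ has zero mass and $U_{Y_P}=-P\cdot\nabla E$,
\[
U_0(Re)-U_{Y_P}(Re)=R^2\int_{\R^N}K_2(e,z)\,u_0(Rz)\,dz .
\]
By \eqref{D}, the right-hand side is bounded by $CR^{1-N-\eta}\int|K_2(e,z)|\,|z|^{-N-1-\eta}\,dz$. The integral is finite because $0<\eta<1$, and it does not depend on $e$.

(ii) Let $Y$ be the constant in the statement, and put $\Theta:=Y(1+|x|^2)^{-p/2}$. Then $-\Delta\Theta=b|x|^{-\alpha}+O(|x|^{-\alpha-2})$. Also $\int\Delta\Theta\,dx=0$, because $p>N-2$. So $g:=u_0+\Delta\Theta$ is bounded, has zero mass, and is $o(|x|^{-\alpha})$ at infinity. Let $g^*(r):=\operatorname*{ess\,sup}_{|x|\ge r}|g(x)|$. Then
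\[
R^p\,|E*g(Re)|\le\int_{\R^N}|K_1(e,z)|\,R^\alpha g^*(R|z|)\,dz .
\]
The right-hand side does not depend on $e$. It tends to zero as $R\to\infty$ by dominated convergence, since $|K_1(e,z)|\,|z|^{-\alpha}$ is integrable for $N<\alpha<N+1$. Thus $U_0:=\Theta+E*g$ satisfies \eqref{H}.
\end{proof}

\end{document}
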